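\documentclass[12pt]{iopart}

\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,amsthm}

\providecommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\curl}{\mathop{\mathrm{curl}}\nolimits}
\newcommand{\cof}{\mathop{\mathrm{cof}}\nolimits}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Dr}{\mathring{D}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Stability of cosmological solutions in New Massive Gravity]{Nonlinear Stability of Cosmological Solutions in $2+1$ Dimensional New Massive Gravity with a Dirac Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study New Massive Gravity minimally coupled to a Dirac field, with an arbitrary smooth potential and without any spacetime symmetry. We show that the full fourth order equations reduce to a symmetric hyperbolic system under an explicit open condition on the curvature. We then prove that a de Sitter solution with Hubble constant $H$ and graviton mass $M$ is nonlinearly future stable whenever $M^2>0$ and $M^2\neq H^2$. The perturbed universes are future geodesically complete, and they approach de Sitter space at the optimal exponential rate $H-\mathrm{Re}\sqrt{H^2-M^2}$. Conversely, the solution is unstable for $M^2\le0$. At the partially massless point $M^2=H^2$, arbitrarily small data with a massive Dirac field can develop a curvature singularity. For a massive Dirac field this decides the stability of every de Sitter solution of the theory.
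\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

New Massive Gravity (NMG) is the fourth order theory of a massive graviton in $2+1$ dimensions found by Bergshoeff, Hohm and Townsend \cite{Berg1,Berg2}. Many exact solutions are known, see for example \cite{Aliev,Bakas}, and its Hamiltonian structure has been worked out \cite{Blag,Hohm}. Linear perturbations of its de Sitter vacua were analysed in \cite{Berg2,Gullu,Gab}. At the nonlinear level, de Rham \textit{et al} \cite{dR} showed that the conformal mode of the metric has Galileon-like dynamics, and discussed its Cauchy problem. We know of no well-posedness theorem for the complete field equations. Noakes' treatment of quadratic gravity \cite{Noakes} uses the trace of the field equations as a wave equation for the scalar curvature, and NMG is tuned so that this wave equation is absent. The general theorem of Figueras, Held and Kov\'acs \cite{FHK} requires a different ratio of the leading couplings. In the related minimal dRGT theory, Ko\.zuszek and Wiseman \cite{KW} proved strong hyperbolicity on Minkowski space, and for generic points and directions on nearby backgrounds.

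Self-interacting Dirac fields have been considered as sources of inflation in both $3+1$ and $2+1$ dimensions \cite{APG,GYY}. Gecim and Sucu \cite{GS} coupled such a field to NMG. They assumed a flat Friedmann--Robertson--Walker (FRW) metric, selected a constant potential by a Noether symmetry, and obtained exponential scale factors. Such a solution describes inflation from more general initial conditions only if nearby inhomogeneous and anisotropic universes inflate too. In Einstein gravity this is the stability theorem of Friedrich \cite{Fr86}, which has many extensions, among them \cite{Ring,Four,Leim}. For the Einstein--Dirac system, the stability of Minkowski space has been proved \cite{Chen,LMZ}. These theorems do not apply to NMG.

Here we remove the restrictions on both the metric and the potential. We prove local well-posedness, and we determine which inflating solutions attract all nearby solutions. The Schouten and Cotton tensors serve as independent fields, as in \cite{Hohm}, and the constraints are handled by Friedrich's method of zero quantities \cite{Fr96}. The new observation is that the gradient of the algebraic trace equation is a divergence equation for the Schouten tensor with respect to a second metric. The Schouten tensor then propagates on the cone of that metric, the Cotton tensor propagates on the light cone, and the two are coupled only through undifferentiated terms.

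Section~\ref{sec:main} gives, in this order, the field equations, the solution of the Cauchy problem (Theorem~\ref{thm:local}), the stability theorem (Theorem~\ref{thm:stab}), its application to FRW universes, and the proof that its hypotheses and decay rate are sharp (Theorem~\ref{thm:sharp}). Section~\ref{sec:conc} lists the resulting cases.

\section{The Dirac Field Minimally Coupled to New Massive Gravity}\label{sec:main}

\subsection{Field equations}

We use orthonormal frames $e_a$ with dual coframes $\theta^a$ and $g_{ab}=\mathrm{diag}(-1,1,1)$. The indices $a,\dots,f$ run over $0,1,2$ and $i,j,l$ over $1,2$. Our conventions are $\epsilon_{012}=\epsilon_{12}=1$, $[\nabla_a,\nabla_b]v^c=R^c{}_{dab}v^d$ and $R_{bd}=R^a{}_{bad}$. The Dirac matrices are $\gamma^0=i\sigma^3$ and $\gamma^j=-\sigma^j$, so that $\{\gamma^a,\gamma^b\}=2g^{ab}$, and $\nabla\psi=d\psi+\frac14\omega_{ab}\gamma^a\gamma^b\psi$. The matrices $\tau_j=\gamma^0\gamma^j$ are Hermitian, anticommute with $\gamma^0$, and satisfy $\{\tau_i,\tau_j\}=2\delta_{ij}$. Spinors have commuting components. We put $\ip{\phi}{\psi}=\mathrm{Re}(\phi^\dagger\sigma^3\psi)$ and $\Psi=\ip{\psi}{\psi}=\bar\psi\psi$. Then
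\begin{equation}
\ip{\gamma_a\phi}{\psi}=-\ip{\phi}{\gamma_a\psi},\qquad
\ip{\psi}{\gamma_a\psi}=0,\qquad
\ip{\psi}{\gamma_a\gamma_b\psi}=g_{ab}\Psi. \label{bil}
\end{equation}

The action is
\begin{equation}
\int d^3x\sqrt{|g|}\Big[R-2\Lambda-\frac1{m^2}\Big(R_{ab}R^{ab}-\frac38R^2\Big)+\ip{\psi}{\gamma^a\nabla_a\psi}-V(\Psi)\Big],
\end{equation}
where $V$ is any smooth function and $m^2\ne0$ may have either sign. Its field equations are
\begin{gather}
G_{ab}+\Lambda g_{ab}-\frac1{2m^2}K_{ab}=\frac12T_{ab},\qquad \gamma^a\nabla_a\psi=V'\psi, \label{feq}\\
T_{ab}=-\ip{\psi}{\gamma_{(a}\nabla_{b)}\psi}+(\Psi V'-V)g_{ab}. \label{T}
\end{gather}
In terms of the Schouten tensor $S_{ab}=R_{ab}-\frac14Rg_{ab}$, the tensor $K_{ab}$ of \cite{Berg1} (equation (2.10) of \cite{Bakas} in our signature) is given by
\begin{equation*}
\tfrac12K_{ab}=\Box S_{ab}-\nabla_a\nabla_b\tr S-4S_{ac}S^c{}_b+(\tr S)S_{ab}
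+\tfrac12\big[3S_{cd}S^{cd}-(\tr S)^2\big]g_{ab}.
\end{equation*}

For any tensor $B_{ab}$, symmetric or not, define
\begin{equation*}
(\curl B)_{ab}=\epsilon_a{}^{cd}\nabla_cB_{db},\qquad
(\cof B)_{ab}=-\tfrac12\epsilon_a{}^{cd}\epsilon_b{}^{ef}B_{ce}B_{df}.
\end{equation*}
The first definition is equivalent to
\begin{equation}
\nabla_cB_{ab}-\nabla_aB_{cb}=-\epsilon_{ca}{}^d(\curl B)_{db}. \label{uncurl}
\end{equation}
For symmetric $B$ one has $\cof B=B^2-(\tr B)B+\frac12[(\tr B)^2-\tr B^2]g$, and therefore
\begin{equation}
\cof(B+xg)=\cof B+x[(\tr B)g-B]+x^2g. \label{shift}
\end{equation}
The Bianchi and Ricci identities give
\begin{equation*}
(\curl\curl S)_{ab}=\Box S_{ab}-\nabla_a\nabla_b\tr S-3S_{ac}S^c{}_b+S_{cd}S^{cd}g_{ab},
\end{equation*}
so $\frac12K_{ab}=(\curl\curl S-\cof S)_{ab}$. Put $P=S-m^2g$. By (\ref{shift}), the gravitational equation becomes
\begin{equation}
\curl P=C,\qquad \curl C=Q:=\cof P-m^2(m^2-\Lambda)g-\tfrac12m^2T. \label{curl}
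\end{equation}
Closely related vacuum forms appear in \cite{Aliev,Hohm}. The Cotton tensor $C$ is symmetric, trace-free and divergence-free. The trace of the second equation is $\tr Q=0$, which is the algebraic relation
\begin{equation}
\begin{gathered}
\Phi:=\tfrac12\big[(\tr P)^2-P_{(ab)}P^{(ab)}\big]-f(\Psi)=0,\\
f(\Psi)=3m^2(m^2-\Lambda)+m^2\big(\Psi V'-\tfrac32V\big).
\end{gathered}\label{Phi}
\end{equation}
The second metric mentioned in the Introduction is
\begin{equation*}
A^{ab}=\frac{\partial\Phi}{\partial P_{ab}}=(\tr P)g^{ab}-P^{(ab)}.
\end{equation*}
On solutions it equals $-(G^{ab}+2m^2g^{ab})$. Our hyperbolicity condition is
\begin{equation}
A^{00}\neq0,\qquad \mathcal G^{ij}\ \text{is positive definite, where}\ \ \mathcal G^{ab}=-A^{ab}/A^{00}. \label{hyp}
\end{equation}

\subsection{The Cauchy problem}

Let $\Sigma$ be a closed oriented surface with a spin structure and a reference metric. The reference metric has local orthonormal frames $\mathring e_i$, connection form $\mathring\omega_{12}$ and covariant derivative $\Dr$. We write $\|\cdot\|_N$ for the associated $L^2$ Sobolev norm of order $N$, and we fix an integer $N\ge3$.

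We use Gaussian coordinates and a frame that is parallel along the normal geodesics:
\begin{equation}
e_0=\partial_t,\qquad e_i=E_{ij}\mathring e_j,\qquad \omega_{ab}(e_0)=0. \label{gauge}
\end{equation}
Here $\det E>0$, and the metric is $-dt^2+h(t)$. Every smooth spacetime has this form near a compact spacelike surface. The connection is described by $k_{ij}=\omega_{j0}(e_i)$ and $n_i=(\omega_{12}-\mathring\omega_{12})(e_i)$. When $\mathring e_i$ is rotated we rotate $e_i$ in the same way, so all fields are sections of fixed bundles over $\Sigma$. If $D_i$ is the spatial covariant derivative defined by $\omega_{12}$, then
\begin{equation}
\nabla_ie_0=k_{ij}e_j,\qquad \nabla_ie_j=D_ie_j+k_{ij}e_0,\qquad \nabla_i\psi=D_i\psi-\tfrac12k_{ij}\tau_j\psi. \label{split}
\end{equation}

We now regard $E,k,n,P,C,\psi$ and a spinor-valued one-form $\chi$ as independent unknowns. The connection is metric but may have torsion, and $P$ and $C$ are not assumed symmetric. Set $S=P+m^2g$, $S_b=S_{cb}\theta^c$ and $\rho_{ab}=\theta_a\wedge S_b-\theta_b\wedge S_a$. Let $d_\nabla$ be the exterior covariant derivative and $\Omega_{ab}$ the curvature form. The \emph{zero quantities} are
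\begin{equation}
\begin{gathered}
\Theta^a=d_\nabla\theta^a,\qquad F_{ab}=\Omega_{ab}-\rho_{ab},\qquad X=\curl P-C,\qquad Y=\curl C-Q,\\
Z=\nabla\psi-\chi,\qquad W=d_\nabla\chi-\tfrac14\rho_{ab}\gamma^a\gamma^b\psi,\qquad \zeta=\gamma^a\chi_a-V'\psi,\\
\alpha_{ab}=2P_{[ab]},\qquad \beta_{ab}=2C_{[ab]},\qquad \Phi,\qquad \tr C .
\end{gathered}\label{zero}
\end{equation}
In $Q$ we use the following extension of (\ref{T}):
\begin{equation}
T_{ab}=-\ip{\psi}{\gamma_{(a}\chi_{b)}}+\big(\Psi V'-V+\tfrac12\ip{\psi}{\zeta}\big)g_{ab}. \label{Toff}
\end{equation}
The equations $\Theta=F=0$ say that $\nabla$ is the Levi-Civita connection and that $S$ is its Schouten tensor. Hence (\ref{feq}) is equivalent to the vanishing of all zero quantities.

\emph{Cauchy data} are values of the unknowns at $t=0$ for which the last five quantities in (\ref{zero}) vanish, together with the components $\Theta^a{}_{12}$, $F_{ab12}$, $X_{0b}$, $Y_{0b}$, $Z_i$ and $W_{12}$. None of these contains a time derivative. The conditions on $\Theta$ and $F$ say that $k$ is symmetric, that $D$ is the Levi-Civita connection of $h$, and that
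\begin{equation}
P_{ii}+2m^2=\mathcal K+\det k,\qquad P_{0i}=D_jk_{ij}-D_ik_{jj}, \label{GC}
\end{equation}
where $\mathcal K$ is the Gauss curvature of $h$. Next, $Z_i=\zeta=0$ determine $\chi$ and imply $W_{12}=0$. If $A^{00}=-P_{ii}\neq0$, then $\Phi=0$ determines $P_{00}$. By (\ref{split}),
\begin{equation}
(\curl B)_{00}=\epsilon_{ij}(D_iB_{j0}-k_{il}B_{jl}),\qquad
(\curl B)_{0l}=\epsilon_{ij}(D_iB_{jl}-k_{il}B_{j0}), \label{curl0}
\end{equation}
so $X_{0b}=\tr C=0$ determine $C_{0b}$ and $C_{ii}$. Thus Cauchy data amount to $h$, $k$, $\psi$ and the trace-free parts of $P_{ij}$ and $C_{ij}$, subject to the Hamiltonian and momentum constraints $Y_{0b}=0$.

\begin{theorem}\label{thm:local}
Smooth Cauchy data satisfying (\ref{hyp}) determine a smooth solution of (\ref{feq}) on a neighbourhood of $\{0\}\times\Sigma$, which is unique in the gauge (\ref{gauge}). It extends for as long as the unknowns stay bounded in $\|\cdot\|_N$ and (\ref{hyp}) holds uniformly. If it exists and satisfies (\ref{hyp}) on a compact time interval, then so do the solutions with nearby data, and they depend continuously on the data in $\|\cdot\|_N$.
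\end{theorem}

\begin{proof}
\emph{Step 1: the reduced system.} We impose $\Theta^a{}_{0i}=F_{ab0i}=Z_0=0$, that is,
\begin{equation}
\begin{aligned}
\partial_tE_{ij}&=-k_{il}E_{lj}, &\qquad \partial_tk_{ij}&=-k_{il}k_{lj}+S_{ij}-S_{00}\delta_{ij},\\
\partial_tn_i&=-k_{ij}n_j-\epsilon_{ij}S_{0j}, & \partial_t\psi&=\chi_0,
\end{aligned}\label{R1}
\end{equation}
together with
\begin{align}
X_{ib}&=0, & A^{ab}\nabla_aP_{bc}&=\epsilon_{ca}{}^dA^{ab}C_{db}+2f'\ip{\psi}{\chi_c}, \label{R2}\\
Y_{ib}&=0, & \nabla^aC_{ab}&=0, \label{R3}\\
W_{0i}&=0, & \nabla^a\chi_a&=(\tr S+V'^2)\psi+2V''\ip{\psi}{\chi_a}\gamma^a\psi. \label{R4}
\end{align}
Every solution of (\ref{feq}) satisfies these equations. The divergence equation in (\ref{R4}) is the square of the Dirac equation. The one in (\ref{R2}) follows from the identity
\begin{equation}
\nabla_c\Phi=A^{ab}\nabla_aP_{cb}-\epsilon_{ca}{}^dA^{ab}(\curl P)_{db}-2f'\ip{\psi}{\nabla_c\psi}, \label{dPhi}
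\end{equation}
which is a consequence of (\ref{uncurl}).

Let $v_a$ be one of the one-forms $P_{ab}$, $C_{ab}$ (with $b$ fixed) or $\chi_a$. By (\ref{uncurl}), equations (\ref{R2})--(\ref{R4}) express $\nabla_0v_j-\nabla_jv_0$ and $\mathcal G^{ab}\nabla_av_b$ through undifferentiated unknowns, where $\mathcal G$ is to be replaced by $g$ for $C$ and $\chi$. Since $\mathcal G^{00}=-1$, these equations are equivalent to
\begin{equation}
\partial_tv_0-2\mathcal G^{0i}e_i(v_0)-\mathcal G^{ij}e_i(v_j)=\cdots,\qquad
\mathcal G^{ij}\partial_tv_j-\mathcal G^{ij}e_j(v_0)=\cdots, \label{sym}
\end{equation}
where the dots contain no derivatives. Under (\ref{hyp}) this system is symmetric hyperbolic, and so is the whole reduced system (\ref{R1})--(\ref{R4}). Existence, uniqueness, continuation and continuous dependence in $\|\cdot\|_N$ hold for quasilinear symmetric hyperbolic systems when $N>1+\frac12\dim\Sigma$, and smooth data give smooth solutions \cite{Kato,Taylor}. The first equation in (\ref{R1}) keeps $E$ invertible. It remains to show that the zero quantities vanish.

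\emph{Step 2: transport equations.} Fix a smooth solution of the reduced system. We write $\approx$ for equality up to terms that are linear and homogeneous in the \emph{undifferentiated} zero quantities, with smooth coefficients. The torsion terms in the Ricci identity are of this kind.

The three-form $\theta_a\wedge d_\nabla S_b$ is, up to such terms and a fixed sign, $C_{ab}$ times the volume form. Since $\beta\approx0$, this gives $d_\nabla\rho_{ab}\approx0$. Also $\rho_{ab}\wedge\theta^b\approx0$, because $\alpha\approx0$. Therefore
\begin{gather*}
d_\nabla\Theta_a=\Omega_{ab}\wedge\theta^b\approx0,\qquad d_\nabla F_{ab}=-d_\nabla\rho_{ab}\approx0,\qquad
d_\nabla Z=\tfrac14F_{ab}\gamma^a\gamma^b\psi-W\approx0,\\
d_\nabla W=\tfrac14\gamma^a\gamma^b\big(F_{ab}\wedge\chi-\rho_{ab}\wedge Z-(d_\nabla\rho_{ab})\psi\big)\approx0 .
\end{gather*}
The forms $\Theta,F,Z,W$ have no $dt$ component. Contracting with $\partial_t$, we find that their time derivatives are $\approx0$.

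For $B=P$ and $B=C$, the Ricci identity with $\Omega\approx\rho$ gives
\begin{equation*}
\nabla^a(\curl B)_{ab}\approx\tfrac12\epsilon^{acd}\big(R_{deac}B^e{}_b+R_{beac}B_d{}^e\big)\approx\epsilon_b{}^{cd}P_{ce}B^e{}_d .
\end{equation*}
For $B=P$ this is $\approx0$, so $\nabla^aX_{ab}\approx0$ by (\ref{R3}). For $B=C$ it agrees with
\begin{equation*}
\nabla^a(\cof P)_{ab}=-\epsilon_b{}^{ef}(\curl P)^d{}_eP_{df}\approx\epsilon_b{}^{cd}P_{ce}C^e{}_d ,
\end{equation*}
so $\nabla^aY_{ab}\approx\frac12m^2\nabla^aT_{ab}$. From $W\approx0$ we have
\begin{equation}
\gamma^a\nabla_a\chi_b\approx\nabla_b(\zeta+V'\psi)+\tfrac12R_{ab}\gamma^a\psi. \label{Dchi}
\end{equation}
Equations (\ref{bil}), (\ref{R4}) and (\ref{Dchi}) now give
\begin{equation*}
\nabla^a\ip{\psi}{\gamma_a\chi_b}\approx\Psi\nabla_bV'+\ip{\psi}{\nabla_b\zeta},\qquad
\nabla^a\ip{\psi}{\gamma_b\chi_a}\approx\Psi\nabla_bV'.
\end{equation*}
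Hence $\nabla^aT_{ab}\approx0$, the derivative of $\zeta$ being cancelled by the last term of (\ref{Toff}). As $X_{ib}=Y_{ib}=0$, we obtain $\partial_tX_{0b}\approx0$ and $\partial_tY_{0b}\approx0$.

\emph{Step 3: the algebraic constraints.} By $W\approx0$ and (\ref{R4}),
\begin{equation*}
\gamma^a\nabla_a\zeta\approx\nabla^a\chi_a-(\tr S)\psi-\gamma^a\nabla_a(V'\psi)\approx0 .
\end{equation*}
This is the symmetric hyperbolic equation $\partial_t\zeta-\tau_ie_i(\zeta)\approx0$. Next, (\ref{dPhi}), (\ref{R2}) and $\tr\curl P\approx\tr C\approx0$ give
\begin{equation}
A^{ab}\nabla_a\alpha_{bc}+\nabla_c\Phi\approx0,\qquad \nabla_{[a}\alpha_{bc]}\approx0. \label{hodge}
\end{equation}
Put $\phi=-\Phi/A^{00}$. Choose locally a frame $\hat e_a$ that is orthonormal for $\mathcal G$, with $\hat e_1,\hat e_2$ tangent to the slices. In this frame (\ref{hodge}) reads
\begin{align*}
\hat e_0\phi-\hat e_1\alpha_{01}-\hat e_2\alpha_{02}&\approx0, &
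\hat e_0\alpha_{01}-\hat e_1\phi+\hat e_2\alpha_{12}&\approx0,\\
\hat e_0\alpha_{12}-\hat e_1\alpha_{02}+\hat e_2\alpha_{01}&\approx0, &
\hat e_0\alpha_{02}-\hat e_2\phi-\hat e_1\alpha_{12}&\approx0,
\end{align*}
which is again symmetric hyperbolic. Finally, $Q_{[ab]}\approx0$ and $\tr Q\approx\Phi\approx0$. Together with (\ref{uncurl}) and (\ref{R3}) these give
\begin{equation*}
\nabla^a\beta_{ac}+\nabla_c\tr C\approx0,\qquad \nabla_{[a}\beta_{bc]}\approx0,
\end{equation*}
which is the same system with $g$ in place of $\mathcal G$.

The zero quantities thus solve a linear homogeneous symmetric hyperbolic system with vanishing initial values. Hence they vanish.
\end{proof}

\subsection{Stability of the de Sitter solutions}

Put $\lambda=\Lambda+\frac12V(0)$. De Sitter space with Hubble constant $H>0$ has $P=-\mu g$, where $\mu=m^2-\frac12H^2$. By (\ref{curl}) it is a solution with $\psi=0$ exactly when
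\begin{equation}
\mu^2=m^2(m^2-\lambda),\qquad\text{that is,}\qquad H^2-\frac{H^4}{4m^2}=\lambda. \label{dS}
\end{equation}
The squared graviton mass on this background \cite{Berg2,Gab} is
\begin{equation*}
M^2=m^2+\tfrac12H^2=H^2+\mu .
\end{equation*}
We set $\Delta=H-\mathrm{Re}\sqrt{-\mu}$. Then $\Delta\le H$, and $\Delta>0$ exactly when $M^2>0$. The deviation from a de Sitter universe of large volume is measured by $U=(E,\kappa,n,u,C,\psi,\xi)$, where
\begin{equation*}
\kappa_{ij}=k_{ij}-H\delta_{ij},\qquad u=P+\mu g=S-\tfrac12H^2g,\qquad \xi_i=\chi_i+\tfrac12H\tau_i\psi .
\end{equation*}
The remaining unknown is fixed by the Dirac equation:
\begin{equation}
\chi_0=\tau_j\xi_j-H\psi-V'\gamma^0\psi. \label{chi0}
\end{equation}

\begin{theorem}\label{thm:stab}
Let $H>0$ satisfy (\ref{dS}), with $M^2>0$ and $M^2\ne H^2$, and let $\Delta/2<\delta<\Delta$. There are $\varepsilon,c>0$ such that all smooth Cauchy data with $\|U(0)\|_N\le\varepsilon$ have a solution on $[0,\infty)\times\Sigma$, and
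\begin{equation}
\|U(t)\|_N\le c\,e^{-\delta t}\|U(0)\|_N. \label{decay}
\end{equation}
The solution is future causally geodesically complete. There is a Riemannian metric $h_\infty$ such that, in $\|\cdot\|_{N-1}$,
\begin{equation}
u,\ C,\ \kappa,\ e^{-2Ht}h-h_\infty=O(e^{-\Delta t}),\qquad T_{ab}+V(0)g_{ab}=O(e^{-2Ht}). \label{asym}
\end{equation}
The spinor $\exp[(H+V'(0)\gamma^0)t]\,\psi$ converges in the same norm.
\end{theorem}

\begin{proof}
At $U=0$ we have $A=-2\mu g$ with $\mu\neq0$. So (\ref{hyp}) holds uniformly for small $U$, and Theorem~\ref{thm:local} gives a local solution of (\ref{feq}). Below, $O(U^2)$ denotes a smooth function of $U$, without derivatives, that vanishes to second order at $U=0$.

\emph{Step 1: the equations for $U$.} We have $T=-V(0)g+O(U^2)$. By (\ref{shift}) and (\ref{dS}), $Q=\mu u-\mu(\tr u)g+O(U^2)$. Since $\tr Q=0$ and $\mu\ne0$,
\begin{equation}
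\tr u=O(U^2),\qquad Q=\mu u+O(U^2). \label{tru}
\end{equation}
The right side of the divergence equation in (\ref{R2}) is $O(U^2)$, because $C$ is symmetric.

For the spinors we use the Dirac equation and (\ref{Dchi}), which is now an equality with $\zeta=0$. With (\ref{split}) they give
\begin{align}
\partial_t\psi&=\tau_jD_j\psi-\tfrac12k_{jj}\psi-V'\gamma^0\psi, \label{dirac}\\
\partial_t\chi_i&=\tau_jD_j\chi_i-H\chi_i-H\tau_i\chi_0-H^2\tau_i\psi-V'(0)\gamma^0\chi_i+O(U^2).\nonumber
\end{align}
Insert $\chi_i=\xi_i-\frac12H\tau_i\psi$, $\partial_t\psi=\chi_0$, $D_j\psi=\xi_j+O(U^2)$ and (\ref{chi0}) in the second equation. The terms linear in $\psi$ cancel, and there remains
\begin{equation*}
\partial_t\xi_i=\tau_jD_j\xi_i-2H\xi_i-V'(0)\gamma^0\xi_i+O(U^2).
\end{equation*}

For the other fields we use (\ref{R1})--(\ref{R3}) in the form (\ref{sym}). Since $D_iU=E_{ij}\Dr_jU+O(U^2)$, we arrive at
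\begin{equation}
\mathcal A^0(U)\partial_tU=\mathcal A^i(U)E_{ij}\Dr_jU+LU+O(U^2). \label{sys}
\end{equation}
The matrices $\mathcal A^a$ are symmetric, with one diagonal block for each entry of $U$, and $\mathcal A^0(0)=1$. The constant matrix $L$ is described by the linear system $\dot U=LU$. It consists of
\begin{gather*}
\dot E=-HE,\qquad \dot\kappa_{ij}=-2H\kappa_{ij}+u_{ij}-u_{00}\delta_{ij},\qquad \dot n_i=-Hn_i-\epsilon_{ij}u_{0j},\\
\dot\psi=-\big(H+V'(0)\gamma^0\big)\psi,\qquad \dot\xi_i=-\big(2H+V'(0)\gamma^0\big)\xi_i,
\end{gather*}
and, for $(B,B')=(u,C)$ and $(B,B')=(C,\mu u)$,
\begin{equation}
\begin{aligned}
\dot B_{jl}&=-H(B_{jl}+\delta_{jl}B_{00})+\epsilon_{ij}B'_{il}, &\qquad \dot B_{0l}&=-H(2B_{0l}+B_{l0}),\\
\dot B_{j0}&=-H(B_{j0}+B_{0j})+\epsilon_{ij}B'_{i0}, & \dot B_{00}&=-H(2B_{00}+B_{jj}).
\end{aligned}\label{LB}
\end{equation}

\emph{Step 2: damping.} Let $|B|^2=\sum_{a,b}B_{ab}^2$ and $|\psi|^2=\psi^\dagger\psi$. For small $\nu>0$, define a positive definite inner product by
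\begin{equation*}
(U,U)=|\mu|\,|u|^2+|C|^2+|E|^2+|\psi|^2+|\xi|^2+\nu^2\big(|\kappa|^2+|n|^2\big).
\end{equation*}
The $\mathcal A^a$ remain symmetric for it. Suppose first that $u$ and $C$ are symmetric and trace-free, so that $B_{jj}=B_{00}$. The terms of (\ref{LB}) that contain $H$ contribute to $\sum B_{ab}\dot B_{ab}$ the amount
\begin{equation*}
-H\big(B_{jl}B_{jl}+5B_{0j}B_{0j}+4B_{00}^2\big)\le-H|B|^2 .
\end{equation*}
The terms that contain $B'$ contribute to $(U,LU)$ the amount
\begin{equation*}
(|\mu|-\mu)\sum_b\epsilon_{ij}u_{jb}C_{ib}\le\mathrm{Re}\sqrt{-\mu}\,\big(|\mu|\,|u|^2+|C|^2\big).
\end{equation*}
So the $(u,C)$ block of $L$ is damped at the rate $\Delta$. The other diagonal blocks are damped at a rate at least $H$, because $\gamma^0$ is anti-Hermitian. The coupling of $u$ to $\kappa$ and $n$ contributes at most $c_0\nu(U,U)$, with $c_0$ independent of $\nu$. Fix $\delta'\in(\delta,\Delta)$ and take $\nu$ small. Allowing for the trace of $u$, we get
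\begin{equation}
(U,LU)\le-\delta'(U,U)+c\,|\tr u|\,(U,U)^{1/2} \label{damp}
\end{equation}
whenever $u$ and $C$ are symmetric and $\tr C=0$. These linear conditions are preserved by $\Dr$, so (\ref{damp}) also applies to each $\Dr^rU$.

\emph{Step 3: the energy estimate.} Let
\begin{equation*}
\mathcal E=\sum_{r\le N}\int_\Sigma\big(\mathcal A^0(U)\Dr^rU,\Dr^rU\big).
\end{equation*}
As $N\ge3$, the norm $\|U\|_N$ controls the $C^1$ norm of $U$. While it is small, $\mathcal E$ is equivalent to $\|U\|_N^2$. Solve (\ref{sys}) for $\partial_tU$, apply $\Dr^r$, pair with $\mathcal A^0\Dr^rU$, and integrate the term of highest order by parts.

The coefficient $\mathcal A^iE_{ij}$ vanishes at $U=0$. By the Sobolev product and commutator estimates \cite{Taylor}, all terms that come from it are therefore $O(\|U\|_N^3)$. This includes the terms in which the reference curvature appears on commuting derivatives. The contributions of $O(U^2)$, $\mathcal A^0-1$ and $\partial_t\mathcal A^0$ are also $O(\|U\|_N^3)$. Finally $\|\tr u\|_N\le c\|U\|_N^2$ by (\ref{tru}). Thus (\ref{damp}) gives
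\begin{equation*}
\dot{\mathcal E}\le-2\delta'\mathcal E+c\,\mathcal E^{3/2}.
\end{equation*}
If $\mathcal E(0)$ is small enough, then $\dot{\mathcal E}\le-2\delta\mathcal E$ for as long as the solution exists. The continuation statement of Theorem~\ref{thm:local} now gives global existence and (\ref{decay}).

\emph{Step 4: asymptotics.} By (\ref{sys}) and (\ref{decay}), $\partial_tU-LU$ and $\tr u$ are $O(e^{-2\delta t})$ in $\|\cdot\|_{N-1}$. The $(u,C)$ block of $L$ is closed. By Step 2, the weighted Sobolev norm $J$ of $(u,C)$ of order $N-1$ therefore satisfies $\dot J\le-\Delta J+ce^{-2\delta t}$. Since $2\delta>\Delta$, we get $J=O(e^{-\Delta t})$. The equation for $\kappa$ then gives $\kappa=O(e^{-\Delta t})$.

The matrix $\tilde E=e^{Ht}E$ solves $\partial_t\tilde E=-\kappa\tilde E$. It therefore converges at the rate $e^{-\Delta t}$, and its determinant stays bounded away from zero. This proves the statement about $h$.

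Regarded as a linear equation for $\psi$, (\ref{dirac}) gives $\frac{d}{dt}\|\psi\|_N\le(-H+c\|U\|_N)\|\psi\|_N$. Hence $\|\psi\|_N$ and $\|\chi\|_{N-1}$ are $O(e^{-Ht})$, which proves the statement about $T_{ab}$. By (\ref{dirac}) again, the time derivative of $\exp[(H+V'(0)\gamma^0)t]\psi$ is $O(e^{-\delta t})$ in $\|\cdot\|_{N-1}$, so this spinor converges.

Since $\Sigma$ is compact, $t\to\infty$ along every future inextendible causal geodesic. The second derivative of $t$ with respect to an affine parameter is $-k_{ij}\dot x^i\dot x^j\le0$, because $k$ is positive definite. So the first derivative is bounded, and the affine parameter is unbounded.
\end{proof}

\subsection{FRW universes and their perturbations}

Let $\Sigma$ be a flat torus with periodic spinors. Take $h=a(t)^2(dx^2+dy^2)$ with $a(0)=1$, and $\psi=\psi(t)$. Then $C=0$ and $P^a{}_b=\mathrm{diag}(q,p,p)$, with $p=\frac12(\dot a/a)^2-m^2$. As in $3+1$ dimensions \cite{APG}, equation (\ref{dirac}) can be integrated for every potential:
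\begin{equation*}
\psi=a^{-1}\exp\Big(-\gamma^0\int_0^tV'\,dt\Big)\psi_0,\qquad \Psi=\Psi_0/a^2 .
\end{equation*}
The equations $Q_{00}=0$ and $Q_{ij}=0$ read
\begin{equation}
p^2=m^2\big(m^2-\Lambda-\tfrac12V(\Psi)\big),\qquad pq=p^2+\tfrac12m^2\Psi V'. \label{fried}
\end{equation}
The first is the Friedmann equation of \cite{GS}, and it implies the second when $\dot a\ne0$. Moreover
\begin{equation*}
\mathcal G^{ij}=\frac{p+q}{2p}\,\delta^{ij}=\Big(1+\frac{m^2\Psi V'}{4p^2}\Big)\delta^{ij}.
\end{equation*}

Suppose that a continuous real branch $p(\Psi)$ of (\ref{fried}) satisfies
\begin{equation}
p\neq0,\qquad p+m^2>0,\qquad 4p^2+m^2\Psi V'>0 \label{adm}
\end{equation}
on the closed interval between $0$ and $\Psi_0$. Then $\dot a/a=[2m^2+2p(\Psi_0/a^2)]^{1/2}$ defines a solution for all $t\ge0$. It satisfies (\ref{hyp}), and $U(t)\to0$ with $H^2=2m^2+2p(0)$ and $\mu=-p(0)\neq0$. No smallness of $\psi_0$ is required.

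We call a solution \emph{future stable} if all smooth Cauchy data sufficiently close to its own have solutions for all $t\ge0$, and $U(t)$ stays as close as we wish to that of the given solution, uniformly in $t$. Distances are measured in $\|\cdot\|_N$.

\begin{corollary}\label{cor}
Every FRW solution that satisfies (\ref{adm}) and has $M^2>0$ is future stable. Its small perturbations are future causally geodesically complete and obey (\ref{asym}). If $M^2>0$ and $M^2\neq H^2$, the same holds for the global de Sitter space $\mathbb R\times S^2$, in both time directions.
\end{corollary}

\begin{proof}
Choose $t_1$ so large that the background has $\|U(t)\|_N$ small for $t\ge t_1$. Use the continuous dependence of Theorem~\ref{thm:local} on $[0,t_1]$, and Theorem~\ref{thm:stab} from $t_1$ on. On $S^2$ the scale factor is $H^{-1}\cosh Ht$, and again $U\to0$. For the past direction, the proofs are unchanged when $t$, $e_0$, $\gamma^0$ and the spacetime orientation are reversed.
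\end{proof}

The corollary applies to data with no symmetry, and we now construct such data near each of these FRW solutions. Take $h_{ij}=\delta_{ij}$ and $k_{ij}=\eta\delta_{ij}$ with $\eta$ constant. Let $P_{ij}=p\delta_{ij}+s_{ij}$, with $s$ symmetric and trace-free, and write $(*s)_{ij}=\epsilon_{il}s_{lj}$. Equations (\ref{GC}) and (\ref{curl0}) give $p=\frac12\eta^2-m^2$, $P_{0i}=C_{00}=0$ and $C_{0l}=\epsilon_{lj}\partial_is_{ij}$. The constraints $Y_{0b}=0$ become
\begin{gather}
\partial_i\partial_js_{ij}+\tfrac12s_{ij}s_{ij}-p^2+m^2\big(m^2-\Lambda-\tfrac12T_{00}\big)=0, \label{ham}\\
\partial_i(*C+\eta s)_{il}=-\tfrac12m^2T_{0l}, \label{mom}
\end{gather}
where $T_{00}=V-\ip{\psi}{\gamma^i\partial_i\psi}$ and $T_{0l}=\ip{\psi}{\gamma^0\partial_l\psi}-\frac14\epsilon_{li}\partial_i\Psi$.

Choose any smooth $\psi$ near $\psi_0$ with vanishing total momentum, $\int T_{0l}=0$, and any small smooth function $\varphi_2$. Put $s=\mathcal D\varphi_1+*\mathcal D\varphi_2$, where $\mathcal D_{ij}=\partial_i\partial_j-\frac12\delta_{ij}\partial^2$ and $\varphi_1$ has mean zero. The linearization of (\ref{ham}) in $(\varphi_1,p)$ at the FRW data is
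\begin{equation*}
(\delta\varphi_1,\delta p)\mapsto\tfrac12(\partial^2)^2\delta\varphi_1-2p\,\delta p .
\end{equation*}
Since $p\ne0$, this is an isomorphism onto the Sobolev space of any given order. The implicit function theorem, used at a sufficiently high order, solves (\ref{ham}), and $\varphi_1$ is smooth by elliptic regularity. Then (\ref{mom}) is solved by $(*C+\eta s)_{il}=\partial_iv_l+\partial_lv_i-\delta_{il}\partial_jv_j$, where $\partial^2v_l=-\frac12m^2T_{0l}$. This gives an infinite dimensional family of inhomogeneous data.

\subsection{Sharpness}

\begin{theorem}\label{thm:sharp}
Consider the solution $a=e^{Ht}$, $\psi=0$ on the flat torus.
\begin{enumerate}
\item[(i)] If $M^2>0$ and $M^2\ne H^2$, the exponent $\Delta$ in (\ref{asym}) cannot be increased.
\item[(ii)] If $M^2\le0$, the solution is not future stable. There are arbitrarily close data for which the square of the trace-free Ricci tensor reaches a fixed positive value.
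\item[(iii)] If $M^2=H^2$ and $V'(0)\ne0$, the solution is not future stable. There are arbitrarily close data for which $R\to-\infty$ in an arbitrarily short time.
\end{enumerate}
\end{theorem}

\begin{proof}
Take homogeneous data with $E=1$, a constant spinor, and
\begin{equation*}
k=\mathrm{diag}(\eta+z,\eta-z),\qquad P^a{}_b=\mathrm{diag}(q,p+s,p-s),\qquad C_{12}=C_{21}=-w .
\end{equation*}
The other components of $C$ vanish. By (\ref{GC}), (\ref{curl0}) and (\ref{Phi}), the constraints are
\begin{equation}
\begin{gathered}
\eta^2-z^2=2(p+m^2),\qquad p^2=s^2-2zw+m^2\big(m^2-\Lambda-\tfrac12V\big),\\
2pq+p^2-s^2=f(\Psi).
\end{gathered}\label{con}
\end{equation}

For (i) and (ii) let $\psi=0$. Since $\mu\neq0$, equations (\ref{con}) determine $(\eta,p,q)$ near $(H,-\mu,-\mu)$ as smooth even functions of $(z,s,w)$. By uniqueness the solution keeps the translation and reflection symmetries of the data, and hence the above form. Equations (\ref{R1})--(\ref{R3}) give
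\begin{equation}
\dot z=-2\eta z+s,\qquad \dot s=-\eta s+(q-p)z+w,\qquad \dot w=-\eta w+qs. \label{ode}
\end{equation}
The eigenvalues at the origin are $-2H$ and $-H\pm\sqrt{-\mu}$.

(i) The origin is a sink. The solution starting at $(0,0,\varepsilon)$ is $O(\varepsilon e^{-\delta t})$ for $\Delta/2<\delta<\Delta$. The combination $y=w+\sqrt{-\mu}\,s$ obeys $\dot y=(-H+\sqrt{-\mu})y+O(\varepsilon^2e^{-2\delta t})$. Hence $e^{\Delta t}|y|$ tends to $\varepsilon+O(\varepsilon^2)$, which is not zero for small $\varepsilon>0$.

(ii) The square of the trace-free Ricci tensor is $2s^2+\frac23(p-q)^2$. So it suffices to find an orbit of (\ref{ode}) that has $s\not\equiv0$ and tends to the origin as $t\to-\infty$. Its early points are then the required data. For $M^2<0$, the unstable manifold of the eigenvalue $-H+\sqrt{-\mu}>0$ provides such an orbit.

For $M^2=0$, choose units with $H=1$, so that $m^2=-\frac12$ and $\mu=-1$. The eigenvalues are $0,-2,-2$, and there is a centre manifold \cite{Carr} tangent to the line $s=w=2z$. Parametrize it by $y=\frac12(s+w)$. Up to $O(y^3)$, (\ref{con}) gives $p=1$, $q=1+\frac12y^2$ and $\eta=1+\frac18y^2$. Therefore
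\begin{equation*}
\dot y=(1-\eta)y+\tfrac12(q-1)s+\tfrac12(q-p)z=\tfrac14y^3+O(y^4),
\end{equation*}
and the centre manifold provides the orbit.

(iii) Now $\mu=0$, $f(0)=0$ and $f'(0)=-\frac12m^2V'(0)\ne0$. As $\Psi$ can have either sign, there is a constant spinor of size $O(\varepsilon^2)$ with $f(\Psi)=-\varepsilon^4$. Take $s=0$, $z=\varepsilon^2$ and $p=\varepsilon^3$. Then (\ref{con}) gives $\eta=H+O(\varepsilon^3)$, $w=O(\varepsilon^2)$ and $q=O(\varepsilon)$. So the data tend to those of de Sitter space as $\varepsilon\to0$.

These data violate the second condition in (\ref{hyp}). For homogeneous fields, however, all the systems in the proof of Theorem~\ref{thm:local} are ordinary differential equations, and they can be solved for the time derivatives as long as $A^{00}\neq0$. We therefore obtain a solution of (\ref{feq}). It has $n=0$ and $P_{0i}=C_{0i}=0$, but it need not remain diagonal. Write $P_{ij}=p\delta_{ij}+s_{ij}$ with $s_{ii}=0$, and $k_{ii}=2\eta$. Then
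\begin{gather*}
\dot P_{jl}=-k_{ji}P_{il}+qk_{jl}+\epsilon_{ij}C_{il},\qquad \dot p=\eta(q-p)-\tfrac12k_{ij}s_{ij},\\
2pq=f-p^2+\tfrac12s_{ij}s_{ij},\qquad \dot\Psi=-2\eta\Psi,\qquad \partial_t|\psi|^2=-2\eta|\psi|^2 .
\end{gather*}

Let $[0,t_1)$ be the largest interval on which the solution exists and
\begin{equation*}
p>0,\qquad |P_{ij}|<\varepsilon^{5/2},\qquad |\kappa|+|C|<\varepsilon,\qquad f<-\tfrac12\varepsilon^4 .
\end{equation*}
For small $\varepsilon$ we have $q\le-\varepsilon^4/(5p)\le-\frac15\varepsilon^{3/2}$ on this interval, and so $\dot p\le\frac12Hq$. It follows that $\frac{d}{dt}p^2\le-\frac15H\varepsilon^4$, and that
\begin{equation*}
t_1\le5\varepsilon^2/H,\qquad \int_0^{t_1}|q|\,dt\le2\varepsilon^3/H .
\end{equation*}
Since $\dot P_{ij}=O(\varepsilon+|q|)$ and $\dot k,\dot C=O(1+|q|)$, we get $P_{ij}=O(\varepsilon^3)$ and $\kappa,C=O(\varepsilon^2)$. Also $f=-\varepsilon^4(1+O(\varepsilon^2))$. Hence the last three inequalities cannot fail at $t_1$. If the decreasing function $p$ had a positive limit, then $q$ would be bounded and the interval could be extended. So $p\to0$ as $t\to t_1$, and $R=4(q+2p+3m^2)\to-\infty$.
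\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have shown that NMG with a self-interacting Dirac field has a well-posed Cauchy problem under the condition (\ref{hyp}), and we have determined the fate of small perturbations of its de Sitter solutions. Setting $\psi=0$ gives Theorems~\ref{thm:local}, \ref{thm:stab} and \ref{thm:sharp}(i),(ii) for pure NMG. When the Dirac mass $V'(0)$ is not zero, the flat de Sitter universe is future stable if and only if $M^2>0$ and $M^2\neq H^2$. With $\lambda=\Lambda+\frac12V(0)$ and $H_\pm^2=2m^2\pm2\sqrt{m^2(m^2-\lambda)}$, the cases are the following.

\begin{itemize}
\item For $m^2>0$ and $0<\lambda<m^2$, the branch $H_-$ is stable for every potential. Perturbations decay like $e^{-H_-t}$.

\item For $m^2>0$ and $\lambda<m^2$, the branch $H_+$ is stable for every potential, with the smaller exponent $\Delta=H_+-[m^2(m^2-\lambda)]^{1/4}$. For constant $V$ this is the inflationary solution of \cite{GS}. Condition (\ref{adm}) then holds automatically, so Corollary~\ref{cor} applies to it for every amplitude of the Dirac field. This branch violates the Higuchi bound $M^2\ge H^2$ \cite{Higuchi}. Our result is classical and makes no claim about its quantum stability.

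\item For $m^2>0$ and $\lambda<0$, the root $H_-^2$ is negative. The corresponding scale factors were interpreted in \cite{GS} as oscillating universes, but they give a complex metric. The only real expanding flat solution with constant $V$ is then the stable branch $H_+$.

\item For $m^2<0$ and $\lambda>0$ there is a single de Sitter solution. For every potential it is stable if $\lambda>3|m^2|$ and unstable if $\lambda\le3|m^2|$.

\item At the partially massless point $\lambda=m^2>0$, the tensor $A^{ab}$ vanishes on the background, in agreement with the strong coupling found in \cite{Gab}. The solution is unstable if $V'(0)\neq0$. We have not decided the case $V'(0)=0$ at this point.
\end{itemize}

In all the stable cases the stress tensor of the Dirac field tends to $-V(0)g_{ab}$. The dark energy behaviour found in \cite{GS} for a constant potential and an exactly isotropic universe is therefore the late-time behaviour of an open set of solutions, for every smooth potential with $V(0)>0$.

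\end{document}
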